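# The Assouad spectrum and Assouad dimension of infinitely generated self-conformal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banaji and Fraser bounded the Assouad spectrum of the limit set of an infinite conformal iterated function system, and computed its Assouad dimension under an extra separation condition. We give exact formulas for both quantities with no extra hypothesis. We strictly improve their upper bound to one that is optimal for every admissible choice of the data, and we classify all attainable spectra when the box dimension exists. We also answer their question on the separation condition in the negative: without it, their Assouad dimension formula fails even for similarities of $[0,1]$ with disjoint images.

## 1. Introduction

### 1.1 Setting

For $E\subset\mathbb R^d$, let $N_r(E)$ be the least number of closed balls of radius $r$ covering $E$. Put
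$$N_E(R,r)=\sup\{N_r(E\cap B): B\text{ a closed ball of radius }R\}.$$
For bounded $E$, consider the infimum of those $s$ for which $N_E(R,r)\le C_s(R/r)^s$ on a given range of scales $0<r\le R\le1$. The full range gives the Assouad dimension $\dim_AE$. For $\theta\in(0,1)$, the range $r=R^{1/\theta}$ gives the Assouad spectrum $\dim_A^\theta E$ of [FY]. The range $r\le R^{1/\theta}$ gives the upper spectrum $\overline{\dim}{}_A^\theta E$.

A *CIFS* is a countable family of maps $S_i:X\to X$, $i\in I$, as in [MU1] and [BF, Definition 2.1]. That is:

- $X\subset\mathbb R^d$ is compact and connected and satisfies the cone condition.
- The sets $S_i(\operatorname{int}X)$ are disjoint subsets of $\operatorname{int}X$.
- The maps extend to uniformly contracting conformal $C^{1+\varepsilon}$ embeddings $V\to V$ of a bounded domain $V\supset X$, with bounded distortion.

Let $F$ be the limit set. For a finite word $w=w_1\cdots w_n$ write
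$$S_w=S_{w_1}\circ\dots\circ S_{w_n},\qquad X_w=S_w(X),\qquad F_w=S_w(F),\qquad \rho_w=\sup_V\|S_w'\|.$$
The empty word corresponds to the identity.

Choose points $p_i\in S_i(\overline F)$, for example the fixed points, and let $P=\{p_i:i\in I\}$. The dimensions of $P$ used here do not depend on this choice (see §2). Throughout,
$$h=\dim_HF,\qquad b=\overline{\dim}_BF,\qquad a(\theta)=\overline{\dim}{}_A^\theta P.$$

Call a function $a:(0,1)\to[0,d]$ *admissible* if it is nondecreasing and $(1-\theta)a(\theta)$ is nonincreasing. Admissible functions are continuous, and they are exactly the upper spectra of subsets of $\mathbb R^d$ [R]. Also $a(0+)=\overline{\dim}_BP$ [FHHTY].

### 1.2 Previous results

Mauldin and Urbański [MU1, MU2] determined $h$ from the pressure function and proved that $b=\max\{h,\overline{\dim}_BP\}$. Put
$$G(\phi)=(\phi^{-1}-1)(a(\phi)-b),\qquad G(1)=0.$$
The main theorem of Banaji and Fraser [BF, Theorem 4.4] can be written as
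$$\max\{h,a(\theta)\}\le\dim_A^\theta F\le b+\frac{\theta}{1-\theta}\max_{\theta\le\phi\le1}G(\phi).\tag{1}$$
For $P=\{i^{-p}\}$ they gave a one-parameter family of examples attaining both bounds [BF, Theorem 5.1]. They also proved [BF, Theorem 3.1] that
$$\dim_AF=\max\{h,\dim_AP\},\tag{2}$$
provided the sets $S_i(V)$ are pairwise disjoint.

They posed two problems [BF, §7]. The first is to describe how the spectrum can vary between the bounds (1), for instance when $P=\{i^{-p}\}$ and $h>\overline{\dim}_BP$ is fixed. The second, their Question 7.1, is whether (2) holds for every CIFS.

Since then, Banaji and Rutar [BR] have found the asymptotics of the one-scale covering number $N_r(F)$. Orgoványi and Rutar [OR] have found the two-scale asymptotics and the Assouad spectrum of *inhomogeneous* attractors. They point out that their formula for the spectrum does not hold for infinitely generated sets. To my knowledge, (1) and (2) have remained the best general results on the Assouad spectrum and Assouad dimension of a CIFS.

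### 1.3 New results

For $0<r\le\lambda\le R\le1$ and $0<\delta\le1$, with $B$ ranging over balls of radius $R$, define
$$m(R,\lambda)=1+\sup_B\#\{i:p_i\in B,\ \rho_i\ge\lambda\},\qquad H(\delta)=\sup_{\delta\le\mu\le1}\mu^{-h}N_{\delta/\mu}(P),$$
$$\Phi(R,r)=\max\Big\{N_P(R,r),\ \sup_{r\le\lambda\le R}m(R,\lambda)H(r/\lambda)\Big\},$$
$$\kappa(\theta)=\limsup_{R\to0}\ \sup_{R^{1/\theta}\le\lambda\le R}\frac{\log\big(m(R,\lambda)(\lambda/R)^b\big)}{\log(1/R)}\qquad(0<\theta\le1).$$
These quantities depend only on $h$ and the first-level data $(p_i,\rho_i)_{i\in I}$.

**Theorem A (exact spectrum).** For every CIFS and every $\theta\in(0,1)$,
$$\dim_A^\theta F=\limsup_{r\to0}\ \sup_{r^\theta\le R\le1}\frac{\log\Phi(R,r)}{\log(R/r)}.\tag{3}$$
If the box dimension of $F$ exists, then
$$\dim_A^\theta F=\max\Big\{a(\theta),\ b+\frac{\theta}{1-\theta}\kappa(\theta)\Big\}.\tag{4}$$
The inequality $\le$ in (4) holds for every CIFS.

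The box dimension of $F$ exists, in particular, if $h\ge\overline{\dim}_BP$ or if the box dimension of $P$ exists.

To describe the possible spectra, put
$$\tilde a(\phi)=\min\Big\{a(\phi),\frac h{1-\phi}\Big\},\qquad g(\phi)=(\phi^{-1}-1)(\tilde a(\phi)-b),\qquad g(1)=0.$$
Then $g\le G$, and $g$ is continuous on $(0,1]$. For a set $T\subset(0,1]$ containing $1$, let
$$s_T(\theta)=\max\Big\{a(\theta),\ b+\frac\theta{1-\theta}\sup_{\phi\in T,\ \phi>\theta}g(\phi)\Big\}.$$
Since $b=\max\{h,a(0+)\}$, this function depends only on $h$, $a$ and $T$.

**Theorem B (optimal bounds and classification).**

1. Every CIFS satisfies $s_{\{1\}}(\theta)\le\dim_A^\theta F\le s_{(0,1]}(\theta)$.
2. If the box dimension of $F$ exists, there is a set $T\ni1$ such that $\dim_A^\theta F=s_T(\theta)$ for all $\theta$.
3. Conversely, let $0<h<d$, let $a$ be admissible, and let $1\in T\subset(0,1]$. There is a CIFS of similarities of $[0,1]^d$ with these $h$ and $a$, for which $\dim_BF$ exists and $\dim_A^\theta F=s_T(\theta)$ for all $\theta$.

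Thus both bounds in part 1 are attained for every such pair $(h,a)$. The lower bound is the one in (1). The upper bound is never larger than the one in (1), and can be strictly smaller. For example, take $h=1/8$ and
$$a(\theta)=\max\Big\{\tfrac12,\ \min\Big\{1,\tfrac1{4(1-\theta)}\Big\}\Big\}.$$
On $[1/2,1]$ we have $\max G=G(3/4)=1/6$ and $\max g=g(7/8)=1/14$. At $\theta=1/2$, the bound (1) is therefore $2/3$, while the optimal bound is $4/7$.

Theorem B also settles the model case of the first problem in [BF].

**Corollary 1.** Suppose $P$ has the upper spectrum of $\{i^{-p}\}$, namely $a(\theta)=\min\{1,\frac1{(1+p)(1-\theta)}\}$, and that $\frac1{1+p}<h<1$. Whatever the contraction ratios, there is a constant $c\in[0,\frac{1-h}p]$ such that
$$\dim_A^\theta F=\max\Big\{\frac1{(1+p)(1-\theta)},\ h+\frac{c\,\theta}{1-\theta}\Big\}\quad\text{for }\theta<\frac p{1+p},$$
and $\dim_A^\theta F=1$ for all other $\theta$. Hence the spectra in [BF, Theorem 5.1] are the only possible ones.

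**Theorem C (Assouad dimension).**

1. Let $\omega\in I^{\mathbb N}$ be any sequence containing every finite word as a block, and let $P_\omega=\bigcup_{n\ge0}S_{\omega_1\cdots\omega_n}(P)$. For every CIFS,
$$\dim_AF=\max\{h,\dim_AP_\omega\}.$$
2. Formula (2) holds if there is $\delta>0$ such that, for all $i\ne j$,
$$\operatorname{dist}(X_i,X_j)<\delta\rho_i\ \Longrightarrow\ \rho_j\ge\delta\rho_i.\tag{N}$$
3. Formula (2) is false in general. For every $h\in(0,1)$ and $\alpha\in[h,1]$, there is a CIFS of similarities of $[0,1]$, with pairwise disjoint $X_i$, such that
$$\dim_AP=0,\qquad\dim_HF=h,\qquad\dim_AF=\alpha.$$

The hypothesis of [BF, Theorem 3.1] makes (N) vacuously true, because $S_i(V)$ contains a neighbourhood of $X_i$ of radius comparable to $\rho_i$ [MU1, §2]. Condition (N) also allows cylinders to touch, which gives the following.

**Corollary 2.** Let $F$ be the set of continued fractions with digits in an arbitrary nonempty set $A\subset\mathbb N$, or $A\subset\mathbb N+\mathrm i\mathbb Z$. Then $\dim_AF=\max\{h,\dim_A\{1/n:n\in A\}\}$.

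Our proofs use some earlier ideas. Sorting cylinders by size and rescaling into a cylinder come from [MU2, BF]. The function $H$ comes from [BR], and a supremum over rescalings like the one in Proposition 5 appears in [OR]. Prescribing spectra with unions of homogeneous pieces follows [FHHTY, R].

## 2. Preliminaries

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the system and on fixed exponents. They never depend on scales, balls or words. We write $CB$ for the dilate of a ball $B$ by such a constant. Multiplying $R$ or $r$ by a bounded factor changes $N_r(E)$ and $N_E(R,r)$ by at most a bounded factor.

An *antichain* is a set of words none of which is a prefix of another. We use the following standard facts; see [MU1, §§2–3] and [BF, §2.2].

**(F1)** There are $K\ge1$ and $\xi<1$ with $K^{-1}\rho_v\rho_w\le\rho_{vw}\le\rho_v\rho_w$ and $\rho_i\le\xi$.

**(F2)** $|S_w(x)-S_w(y)|\asymp\rho_w|x-y|$ for $x,y\in X$. Hence $N_r(S_w(E))\asymp N_{r/\rho_w}(E)$ for $E\subset X$.

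**(F3)** There is $M$ such that, for any antichain of words with $\rho_w\ge r$, a ball of radius $r$ meets at most $M$ of the sets $X_w$.

**(F4)** For $s>h$, the sum $\sum_w\rho_w^s$ over all finite words converges. Also, $h$ is the supremum of the Hausdorff dimensions of the limit sets of finite subsystems.

Up to constants, $N_P(R,r)$ is the same for all choices of points $p_i\in X_i$ (compare [BF, Lemma 2.5]). To see this, let $p_i'$ be another choice, and consider the indices with $p_i'$ in an $R$-ball $B$. By (F3), all but $M$ of them have $p_i\in CB$. Cover these $p_i$ by $r$-balls $B'$. For each $B'$, all but $M$ of the indices with $p_i\in B'$ have $p_i'\in CB'$.

By (F3) and (F4), for every $\varepsilon>0$,
$$m(R,\lambda)\lesssim N_P(R,\lambda),\qquad m(R,\lambda)\lesssim\lambda^{-h-\varepsilon}.\tag{5}$$

**Lemma 3.**

(a) $N_F(\mu R,\mu r)\gtrsim N_F(R,r)$ for $0<\mu\le1$.

(b) If $W$ is an antichain with $\rho_w\ge\lambda\ge r$ for all $w\in W$, then $N_r\big(\bigcup_{w\in W}F_w\big)\gtrsim\#W\cdot N_{r/\lambda}(F)$.

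*Proof.* (a) By (F1), some power $w$ of a fixed letter has $\rho_w\asymp\mu$. Apply (F2) to $F_w\subset F$.

(b) Each $F_w$ needs $\gtrsim N_{r/\lambda}(F)$ balls of radius $r$, and each such ball meets at most $M$ of these sets. ∎

The next lemma is [BR, Theorem C]. We include a short proof.

**Lemma 4.** For every $\varepsilon>0$, we have $\delta^\varepsilon H(\delta)\lesssim N_\delta(F)\lesssim\delta^{-\varepsilon}H(\delta)$.

*Proof.* The sets $F_{vi}$ with $\rho_{vi}<\delta\le\rho_v$ cover $F$, and each lies within $O(\delta)$ of $S_v(P)$. By (F4),
$$N_\delta(F)\lesssim\sum_{\rho_v\ge\delta}N_{\delta/\rho_v}(P)\le H(\delta)\sum_{\rho_v\ge\delta}\rho_v^h\lesssim\delta^{-\varepsilon}H(\delta).$$

Conversely, fix a finite subsystem of dimension greater than $h-\varepsilon$, and let $\mu\in[\delta,1]$. Its minimal words with $\rho_w<\mu$ form an antichain with $\rho_w\ge c\mu$, for a constant $c>0$. Their cylinders cover its limit set, so there are $\gtrsim\mu^{-h+\varepsilon}$ of them. Lemma 3(b), with $\lambda=c\mu$ and $r=c\delta$, gives
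$$N_\delta(F)\gtrsim\mu^{-h+\varepsilon}N_{\delta/\mu}(F)\ge\delta^\varepsilon\mu^{-h}N_{\delta/\mu}(P).\qquad∎$$

### Decomposing a ball

Let $B$ be a ball of radius $R\le1$ meeting $F$. Define
$$U_B=\{v:\rho_v\ge R,\ X_v\cap B\ne\varnothing\},$$
$$W_B=\{vi:v\in U_B,\ i\in I,\ \rho_{vi}<R,\ X_{vi}\cap B\neq\varnothing\},\qquad Y_B=\{S_v(p_i):vi\in W_B\}.$$

The set $U_B$ contains the empty word and is closed under taking prefixes. Its words have length $O(\log(2/R))$. By (F3), it has at most $M$ maximal words. Therefore
$$\#U_B\lesssim\log(2/R).\tag{6}$$

The set $W_B$ is an antichain. Following the coding of a point until its ratio first drops below $R$ shows that $F\cap B\subset\bigcup_{u\in W_B}F_u$. Also $Y_B\subset CB$.

Let $r\le R$. The sets $F_u$ with $u\in W_B$ and $\rho_u<r$ lie within $O(r)$ of $Y_B$. Sorting the others by size gives
$$N_r(F\cap B)\lesssim N_r(Y_B)+\sum_{\lambda}\#\{u\in W_B:\lambda\le\rho_u<2\lambda\}\,N_{r/\lambda}(F).\tag{7}$$
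Here $\lambda$ runs over the $O(\log(2R/r))$ numbers $2^kr\le R$ with $k\ge0$ an integer.

## 3. Proof of Theorem A

**Proposition 5.** Let $\Psi(R,r)=\sup_{R\le\mu\le1}\Phi(R/\mu,r/\mu)$. For every $\varepsilon>0$ and all $0<r\le R\le1$,
$$(r/R)^\varepsilon\,\Psi(R,r)\lesssim N_F(R,r)\lesssim\log(2/R)\,(R/r)^\varepsilon\,\Psi(R,r).$$

*Proof. Lower bound.* Since $P\subset\overline F$, we have $N_P(R,r)\lesssim N_F(R,r)$.

Let $r\le\lambda\le R$, and take a ball $B$ attaining $m(R,\lambda)$. At most $M$ of the counted indices have $\rho_i\ge R$. The others satisfy $F_i\subset CB$. By Lemma 3(b),
$$N_F(R,r)\gtrsim(m(R,\lambda)-M-1)\,N_{r/\lambda}(F).$$
Lemma 3(a) gives $N_F(R,r)\gtrsim N_F(1,r/R)\gtrsim N_{r/\lambda}(F)$. Together these yield
$$N_F(R,r)\gtrsim m(R,\lambda)N_{r/\lambda}(F).$$
By Lemma 4, $N_F(R,r)\gtrsim(r/R)^\varepsilon\Phi(R,r)$. Applying this at $(R/\mu,r/\mu)$ and using Lemma 3(a) replaces $\Phi$ by $\Psi$.

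*Upper bound.* Fix $v\in U_B$ and put $\mu=\rho_v\in[R,1]$. By (F2), the points $p_i$ with $vi\in W_B$ lie in $O(1)$ balls of radius $R/\mu$. Their images therefore contribute $\lesssim N_P(R/\mu,r/\mu)$ to $N_r(Y_B)$.

If $\rho_{vi}\ge\lambda$, then $\rho_i\ge\lambda/\mu$. So the number of words $vi\in W_B$ with $\rho_{vi}\ge\lambda$ is $\lesssim m(R/\mu,\lambda/\mu)$. By Lemma 4, the total contribution of $v$ to (7) is
$$\lesssim\log(2R/r)\,(R/r)^{\varepsilon/2}\,\Phi(R/\mu,r/\mu)\lesssim(R/r)^\varepsilon\Psi(R,r).$$
Now sum over $v$ using (6). ∎

**Proof of (3).** Write $L=R/r$ and $R_L=L^{-\theta/(1-\theta)}$. The condition $r^\theta\le R\le1$ is equivalent to $R_L\le R\le1$. In this region, $r\to0$ if and only if $L\to\infty$. So the right side of (3) equals
$$\limsup_{L\to\infty}\frac{\log\Psi(R_L,R_L/L)}{\log L}.$$
We have $R_L/L=R_L^{1/\theta}$ and $\log(2/R_L)=L^{o(1)}$. By Proposition 5, this upper limit is $\dim_A^\theta F$.

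**Proof of (4).** Taking $\lambda=R$ shows that $\kappa\ge0$. Let $s$ exceed the right side of (4), so that $s>b$, and let $\varepsilon>0$ be small. Suppose $r\le R^{1/\theta}$ and $r\le\lambda\le R$. Then $N_P(R,r)\lesssim(R/r)^s$. By Lemma 4, $H(r/\lambda)\lesssim(\lambda/r)^{b+\varepsilon}$.

If $\lambda\le R^{1/\theta}$, then (5) gives $m(R,\lambda)\lesssim(R/\lambda)^s$. Hence $m(R,\lambda)H(r/\lambda)\lesssim(R/r)^s$.

If $\lambda>R^{1/\theta}$, then $m(R,\lambda)\lesssim(R/\lambda)^bR^{-\kappa(\theta)-\varepsilon}$. Since $1/R\le(R/r)^{\theta/(1-\theta)}$,
$$m(R,\lambda)H(r/\lambda)\lesssim(R/r)^{\,b+\varepsilon+\frac\theta{1-\theta}(\kappa(\theta)+\varepsilon)}\le(R/r)^s.$$
Thus $\Phi(R,r)\lesssim(R/r)^s$, and (3) gives $\le$ in (4).

For the reverse inequality, $\dim_A^\theta F\ge a(\theta)$ always holds, by (3) and $\Phi\ge N_P$. If $\dim_BF$ exists, Lemma 4 gives $H(\delta)\gtrsim\delta^{-b+\varepsilon}$. So for $r=R^{1/\theta}$,
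$$\Phi(R,r)\gtrsim(R/r)^{b-\varepsilon}\sup_{r\le\lambda\le R}m(R,\lambda)(\lambda/R)^b.$$
Insert this in (3) and let $\varepsilon\to0$. ∎

## 4. Proof of Theorem B, parts 1 and 2

The function $\kappa$ is nonincreasing, and $\kappa(1)=0$ by (F3). The next lemma restricts where it can decrease.

**Lemma 6.** If $0<\theta\le\theta'\le1$, then $\kappa(\theta)\le\max\{\kappa(\theta'),\ \max_{[\theta,\theta']}g\}$.

*Proof.* Choose $R_n\to0$ and $\lambda_n=R_n^{1/\phi_n}$, with $\phi_n\in[\theta,1]$, along which the quotient defining $\kappa(\theta)$ tends to $\kappa(\theta)$. If $\phi_n\ge\theta'$ infinitely often, then $\kappa(\theta)\le\kappa(\theta')$.

Otherwise, pass to a subsequence with $\phi_n\to\phi\in[\theta,\theta']$. Fix $\psi\in(0,\phi)$ and $\varepsilon>0$. For large $n$, (5) gives
$$m(R_n,\lambda_n)\le m(R_n,R_n^{1/\psi})\lesssim R_n^{-\min\{(1/\psi-1)a(\psi),\ h/\psi\}-\varepsilon}=R_n^{-(1/\psi-1)\tilde a(\psi)-\varepsilon}.$$
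Hence $\kappa(\theta)\le(1/\psi-1)\tilde a(\psi)-(1/\phi-1)b+\varepsilon$. Letting $\varepsilon\to0$ and $\psi\uparrow\phi$ gives $\kappa(\theta)\le g(\phi)$. ∎

Taking $\theta'=1$ and using $\kappa(1)=g(1)=0$, we obtain
$$0\le\kappa(\theta)\le\max_{[\theta,1]}g.\tag{8}$$
With Theorem A, this proves the upper bound in part 1. The lower bound is $\max\{a(\theta),b\}\le\dim_A^\theta F$, which is the lower bound in (1).

For part 2, define
$$T=\{\phi\in(0,1]: g(\phi)\le\kappa(\theta)\text{ for all }\theta<\phi\}.$$
Then $1\in T$, and (4) gives $\dim_A^\theta F\ge s_T(\theta)$. Equality is clear when $\dim_A^\theta F=a(\theta)$.

Suppose instead that $\dim_A^\theta F>a(\theta)$, and put $c=\kappa(\theta)$. By (4), $c>G(\theta)\ge g(\theta)$. By (8) and the continuity of $g$, there is a least $\phi\in(\theta,1]$ with $g(\phi)=c$.

For $\theta'\in[\theta,\phi)$ we have $\max_{[\theta,\theta']}g<c$, so Lemma 6 gives $\kappa(\theta')\ge c$. For $\theta'<\theta$ the same inequality holds by monotonicity. Thus $\phi\in T$, and
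$$\dim_A^\theta F=b+\frac\theta{1-\theta}g(\phi)\le s_T(\theta).\qquad∎$$

**Proof of Corollary 1.** Here $b=h$, so $\dim_BF$ exists and part 2 applies. Also $\tilde a=a$, so $g=G$. This function increases up to $\phi=p/(1+p)$, where it equals $(1-h)/p$, and then decreases to $0$. Put $c=\sup_TG$.

For $\theta\ge p/(1+p)$ we get $s_T(\theta)=a(\theta)=1$. For smaller $\theta$, every $\phi\le\theta$ satisfies $G(\phi)\le G(\theta)$. Since $a(\theta)=b+\frac{\theta}{1-\theta}G(\theta)$, dropping the restriction $\phi>\theta$ does not change $s_T(\theta)$. This gives the stated formula.

The examples in [BF, Theorem 5.1] have $c=(1-h(t-p))/p$ with $t\in[p+1,p+1/h]$. These values fill $[0,(1-h)/p]$. ∎

## 5. Proof of Theorem B, part 3

Let $h$, $a$ and $T$ be given, and put $b=\max\{h,a(0+)\}$. The fixed points will be arranged in finite blocks. *Light* blocks produce the function $a$, and their ratios are too small to affect $\kappa$. *Heavy* blocks produce the supremum over $T$.

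### Construction

For $\alpha\in[0,d]$, let
$$D_\alpha=\{k\ge1:\lfloor k\alpha/d\rfloor>\lfloor(k-1)\alpha/d\rfloor\}.$$
Any $n$ consecutive positive integers contain $n\alpha/d$ elements of $D_\alpha$, up to an error of at most $1$.

For integers $v\ge4$, choose $\phi_v\in(0,1)$ and $\alpha_v\le a(\phi_v)$ as follows.

- For $v\equiv0\pmod3$, let $\phi_v=1/v$ and $\alpha_v=a(\phi_v)$. These blocks are light.
- For $v\equiv1\pmod3$, let $\phi_v$ take each rational value in $(0,1)$ infinitely often, and let $\alpha_v=a(\phi_v)$. These blocks are light.
- For $v\equiv2\pmod3$, let $\phi_v$ run through a countable dense subset $T_0$ of $T\setminus\{1\}$, taking each value infinitely often, and let $\alpha_v=\tilde a(\phi_v)$. These blocks are heavy. Omit them if $T=\{1\}$.

Put $u_v=\lfloor v/\phi_v\rfloor$, so that $u_v-v\le(1-\phi_v)u_v$. Define the block
$$Q_v=2^{-v}\Big\{(3,\dots,3)+\sum_{k\in D_{\alpha_v},\ k\le u_v-v}2^{-k}e_k\ :\ e_k\in\{0,1\}^d\Big\}.$$
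It lies in $2^{-v}[3,4)^d$, is $2^{-u_v}$-separated in the maximum norm, and has $\asymp2^{\alpha_v(u_v-v)}$ points. Counting free binary digits gives, for real $0\le j\le k$,
$$N_{Q_v}(2^{-j},2^{-k})\asymp2^{\alpha_v\ell},\qquad\ell=\text{length of }[j,k]\cap[v,u_v].\tag{9}$$
The constants depend only on $d$.

Fix a small $\eta\le1/4$. To each point of $Q_v$ attach the homothety centred at that point, with the following ratio. In a heavy block, use $\eta v^{-2/h}2^{-u_v}$. Enumerate all the light points, and if the $n$-th one lies in $Q_v$, use $\eta\min\{2^{-n},2^{-u_v}\}$. The images of $[0,1]^d$ are pairwise disjoint subsets of $[0,1/2)^d$.

In a heavy block, $\alpha_v(u_v-v)\le(1-\phi_v)\tilde a(\phi_v)u_v\le hu_v$. So the sum $\Sigma$ of the $h$-th powers of all these ratios is $O(\eta^h)$. Choose $\eta$ so that $\Sigma<1$.

Since $h<d$, there is $N$ with $N^d(2N)^{-h}\ge1$. Divide $[1/2,1]^d$ into $N^d$ equal cubes. Add one homothety into each, with the common ratio $\tau<1/(2N)$ determined by $N^d\tau^h=1-\Sigma$.

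We now have a CIFS with $\sum_i\rho_i^h=1$, so $\dim_HF=h$ [MU1, Theorem 3.15]. Its set $P$ of fixed points is the union of $\bigcup_vQ_v$ and a finite set.

### The upper spectrum of $P$

Suppose $j\le\theta k$. We claim that $\alpha_v\ell\le a(\theta)(k-j)$ in (9). This is clear if $\phi_v\le\theta$. If $\phi_v>\theta$, then $v\ge\phi_v\min\{k,u_v\}$ gives $\ell\le(1-\phi_v)k$. By admissibility,
$$\alpha_v\ell\le a(\phi_v)(1-\phi_v)k\le a(\theta)(1-\theta)k\le a(\theta)(k-j).$$

A ball of radius $2^{-j}$ meets $O(1)$ blocks with $v\le j$. The blocks with $v\ge k$ all lie within $O(2^{-k})$ of the origin. Hence
$$N_P(2^{-j},2^{-k})\lesssim(1+k-j)2^{a(\theta)(k-j)},$$
and $\overline{\dim}{}_A^\theta P\le a(\theta)$.

For rational $\theta$, apply (9) to the light blocks with $\phi_v=\theta$, taking $j=v$ and $k=v/\theta$. This gives the reverse inequality. Monotonicity of the upper spectrum and continuity of $a$ extend it to all $\theta$.

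### The box dimension of $F$

For large $k$, choose $v\equiv0\pmod3$ in $[\sqrt k,\sqrt k+3]$. Then $v\le k\le u_v$, so (9) gives $N_{2^{-k}}(P)\gtrsim2^{a(0+)(k-v)}$. Thus $\dim_BP=a(0+)$ exists, and consequently $\dim_BF=b$ exists.

### The spectrum of $F$

Let $c(\theta)=\sup\{g(\phi):\phi\in T,\ \phi>\theta\}\ge0$. By (4), it suffices to prove
$$c(\theta)\le\kappa(\theta)\le\max\{c(\theta),G(\theta)\}.\tag{10}$$

Let $\phi\in T_0$ with $\phi>\theta$, and let $v\to\infty$ along heavy blocks with $\phi_v=\phi$. Take $R=\sqrt d\,2^{-v}$, and let $\lambda$ be the ratio used in the block. Then $\lambda=R^{1/\phi+o(1)}$ eventually lies in $[R^{1/\theta},R]$, and
$$m(R,\lambda)\ge\#Q_v=R^{-(1/\phi-1)\tilde a(\phi)+o(1)}.$$
So $\kappa(\theta)\ge g(\phi)$. Density of $T_0$, continuity of $g$ and $\kappa\ge0$ give the first inequality in (10).

For the second inequality, let $R=2^{-j}$ and $\lambda=2^{-k}$, where $j\le k\le j/\theta$. Only $O(1+k)$ maps outside the heavy blocks have ratio at least $\lambda$. A heavy block with ratio at least $\lambda$ has $u_v\le k$, so there are at most $k$ such blocks. Each is $\lambda$-separated, so by (9) it has $\lesssim2^{\alpha_v\ell}$ points in any $R$-ball.

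For such a block put $\Delta=\alpha_v\ell-b(k-j)$, so that $\Delta\le(\alpha_v-b)\ell$. If $\alpha_v\le b$, then $\Delta\le0$. Otherwise there are three cases.

- Suppose $\phi_v\le\theta$. Then $\alpha_v\le a(\theta)$ and $\ell\le(1/\theta-1)j$, so $\Delta\le jG(\theta)$.
- Suppose $\phi_v>\theta$ and $v\le j$. Then $\ell\le(1/\phi_v-1)j$, so $\Delta\le jg(\phi_v)\le jc(\theta)$.
- Suppose $\phi_v>\theta$ and $v>j$. Put $\beta=b-(1-\phi_v)\alpha_v$. Since $(1-\phi_v)\alpha_v\le h\le b$, we have $0\le\beta\le b$. Using $\ell\le(1-\phi_v)u_v$ and $k\ge u_v\ge j/\phi_v-1$, we get
$$\Delta\le bj-\beta u_v\le bj-\beta j/\phi_v+b=jg(\phi_v)+b\le jc(\theta)+b.$$

Therefore $m(R,\lambda)(\lambda/R)^b\lesssim(1+j)\,2^{j\max\{c(\theta),G(\theta)\}}$. This proves (10). ∎

## 6. Proof of Theorem C

**Lemma 7.** Let $s>b$. If $N_r(Y_B)\lesssim(R/r)^s$ for all $r\le R\le1$ and all $R$-balls $B$ meeting $F$, then $\dim_AF\le s$.

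*Proof.* Each $X_u$ with $u\in W_B$ contains a point of $Y_B$. By (F3),
$$\#\{u\in W_B:\rho_u\ge\lambda\}\le MN_\lambda(Y_B)\lesssim(R/\lambda)^s.$$
Also $N_{r/\lambda}(F)\lesssim(\lambda/r)^s$. So (7) gives $N_F(R,r)\lesssim\log(2R/r)(R/r)^s$. ∎

### Part 1

The lower bound holds because $P_\omega\subset\overline F$. For the upper bound, let $s>\max\{h,\dim_AP_\omega\}$. Since $P\subset P_\omega$, we have $s>b$.

For a finite word $w$, let $P_w$ be the union of the sets $S_v(P)$ over all prefixes $v$ of $w$. There is a word $u$ such that $uw$ is a prefix of $\omega$, and then $S_u(P_w)\subset P_\omega$. By (F2), uniformly in $w$,
$$N_{P_w}(R,r)\lesssim N_{P_\omega}(\rho_uR,\rho_ur)\lesssim(R/r)^s.$$
The set $Y_B\subset CB$ is covered by the sets $P_w$, where $w$ runs over the at most $M$ maximal words of $U_B$. Lemma 7 completes the proof. ∎

### Part 2

Fix a maximal word $w\in U_B$. Suppose $vj\in W_B$, where $v$ is a proper prefix of $w$, and let $vi$ be the next prefix of $w$. Then $i\neq j$. Both $X_{vi}$ and $X_{vj}$ meet $B$, so $\rho_v\operatorname{dist}(X_i,X_j)\lesssim R$. Also $\rho_v\rho_j\le K\rho_{vj}<KR$.

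By (N), $\delta\rho_i\le\max\{\operatorname{dist}(X_i,X_j),\rho_j\}$. Hence $\rho_{vi}\lesssim R$. Since
$$R\le\rho_w\le\xi^{|w|-|v|-1}\rho_{vi},$$
it follows that $|w|-|v|=O(1)$.

So $Y_B$ lies in $O(1)$ sets of the form $S_v(P)$. By (F2), Lemma 7 applies with every $s>\max\{h,\dim_AP\}$. The lower bound holds because $P\subset\overline F$. ∎

**Proof of Corollary 2.** Let $f_n(z)=1/(n+z)$, acting on $X=[0,1]$ or on the disc $X=\{|z-\frac12|\le\frac12\}$. The set $F$ is the limit set of the CIFS consisting of the maps $f_n$ for $n\in A\setminus\{1\}$, together with the maps $f_1\circ f_n$ for $n\in A$ if $1\in A$ (see [MU1, §6] and [MU2]). We have
$$|f_n'|=|f_n|^2,\qquad|(f_1\circ f_n)'|=|1-f_1\circ f_n|^2.$$
The images of the first family stay uniformly away from $1$, and those of the second stay uniformly away from $0$. Thus $\rho_i^{1/2}\asymp\operatorname{dist}(z,\{0,1\})$ for all $z\in X_i$.

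It follows that $\rho_j\asymp\rho_i$ whenever $\operatorname{dist}(X_i,X_j)$ is at most a small multiple of $\rho_i$. This gives (N). The points $S_i(0)$ have the same Assouad dimension as $\{1/n:n\in A\}$, because $f_1$ is bi-Lipschitz on $X$. ∎

### Part 3

A short example already answers [BF, Question 7.1]. For $j\ge1$ let
$$\rho_j=4^{-2^j},\qquad\pi_j=\rho_1\cdots\rho_j,\qquad S_j(x)=\rho_jx+\pi_j.$$
Since $\rho_{j+1}=\pi_j/16$, the images of $[0,1]$ are disjoint and $\dim_AP=0$. Since $\sum_j\rho_j^{1/2}<1$, we have $h\le1/2$. But $0\in\overline F$, and
$$S_n\circ S_{n-1}\circ\dots\circ S_{n-k+1}(0)=k\pi_n\qquad(1\le k\le n).$$
So $\overline F$ contains arbitrarily long arithmetic progressions, and $\dim_AF=1$.

To obtain every pair $(h,\alpha)$, we replace the progressions by pieces of a discrete Cantor set.

**Construction.** Take $D_\alpha$ as in §5, with $d=1$. Let $Z=\{0=z_0<z_1<\cdots\}$ be the set of finite sums of distinct powers $2^k$ with $k\in D_\alpha$. Counting digits gives
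$$N_Z(R,r)\lesssim(R/r)^\alpha\quad(0<r\le R<\infty),\qquad\#(Z\cap[0,2^n])\asymp2^{\alpha n}.\tag{11}$$

The alphabet consists of two *extra* letters followed by the set $J=\{(n,k):1\le k\le n\}$, in lexicographic order. Write $j^-$ for the predecessor of $j$. The maps have the form $S_j(x)=\rho_jx+p_j$. The second extra letter has $p_j=\eta$, where $\eta>0$ is small. For $j=(n,k)\in J$, define recursively
$$t_j=(z_k-z_{k-1})\rho_{(n,1)}\cdots\rho_{(n,k-1)},\qquad\rho_j=\min\Big\{t_j,\frac{p_{j^-}}{4z_n}\Big\},\qquad p_j=\rho_jt_j.\tag{12}$$
Since $t_j\le z_n$, we have $p_j+\rho_j\le p_{j^-}/2$. We also have $\rho_{(1,1)}\le\eta/4$, and $\rho_j\le\rho_{j^-}/4$ whenever $j^-\in J$.

Choose $\eta$ so small that $\Sigma=\sum_{j\in J}\rho_j^h<1$ and $2\cdot2^{-1/h}<1-\eta$. Give both extra letters the ratio $\tau$ defined by $2\tau^h=1-\Sigma$, with images $[1-\tau,1]$ and $[\eta,\eta+\tau]$.

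All the images are disjoint and are ordered from right to left. All ratios are below $1/2$, and $\dim_HF=h$. Since $0\in\overline F$, we may take $P=\{p_j\}$. These points decrease at least geometrically, so
$$N_P(R,r)\lesssim\Lambda,\qquad\text{where }\Lambda=\log(2R/r).\tag{13}$$
In particular, $\dim_AP=0$.

**Lower bound.** By (12), for $0\le k<n$,
$$S_{(n,n)}\circ S_{(n,n-1)}\circ\dots\circ S_{(n,k+1)}(0)=\rho_{(n,1)}\cdots\rho_{(n,n)}\,(z_n-z_k).$$
Thus $\overline F$ contains a similar copy of $\{z_0,\dots,z_n\}$ for every $n$. By (11), $\dim_AF\ge\alpha$.

**Upper bound, step 1.** For a finite word $w$, let $x_l=S_{w_1\cdots w_l}(0)$ for $0\le l\le|w|$. These points increase with $l$. Let $E_w$ be the set of them. We claim that, uniformly in $w$,
$$N_{E_w}(R,r)\lesssim\Lambda\,(R/r)^\alpha.\tag{14}$$

Split $w$ into *runs*. A run is either a single extra letter or a maximal string of the form $(n,k'),(n,k'-1),\dots,(n,k)$. A run occupying positions $l+1,\dots,l'$ is assigned the interval $[x_l,x_{l'}]$. The part of $E_w$ in this interval is similar to a subset of $Z$.

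Let $L_q$ be the length of the interval of the $q$-th run. Let $\sigma_q$ be the ratio of the prefix of $w$ that ends with this run. All later points of $E_w$ lie in one interval of length $\sigma_q$. We show that every run other than the last satisfies
$$L_{q+1}\ge4L_q\qquad\text{or}\qquad\sigma_{q+1}\le L_q/\eta.\tag{15}$$

If run $q$ is an extra letter, then $L_q\ge\eta\sigma_q$, and the second alternative holds. Otherwise the run is $(n,k'),\dots,(n,k)$, and by (12),
$$L_q=\sigma_q\,\rho_{(n,1)}\cdots\rho_{(n,k-1)}\,(z_{k'}-z_{k-1})\ge\sigma_qt_{(n,k)}.$$
Let $j$ be the next letter of $w$. There are three cases.

- If $k=1$, then $t_{(n,k)}\ge1$, so $\sigma_{q+1}\le\sigma_q\le L_q$.
- If $j\ge(n,k)$, then $\sigma_{q+1}\le\sigma_q\rho_j\le\sigma_q\rho_{(n,k)}\le\sigma_qt_{(n,k)}\le L_q$.
- Otherwise $k\ge2$, and $j<(n,k-1)$ because the run is maximal. Then
$$L_{q+1}\ge\sigma_qp_j\ge\sigma_qp_{(n,k-1)^-}\ge4\sigma_qz_n\rho_{(n,k-1)}\ge4L_q.$$

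This proves (15).

Now let $B$ be an interval of radius $R$. At most two run intervals meet $B$ without being contained in it. The runs whose intervals lie in $B$, if any, are consecutive, say $q_0,\dots,q_1$. Let $q_*$ be the first of these that satisfies the second alternative in (15), or let $q_*=q_1$ if there is none.

From $q_0$ to $q_*$, the lengths grow by a factor of at least $4$ at each step. So $O(\Lambda)$ of these runs have length at least $r$, and the others together occupy an interval of length $O(r)$. If $q_*<q_1$, then $\sigma_{q_*+1}\le2R/\eta$. Since $\sigma_q$ at least halves at each step, after $O(\Lambda)$ further runs the rest of $E_w$ lies in an interval of length $r$.

Thus $E_w\cap B$ is covered by $O(\Lambda)$ similar copies of $Z$ and $O(1)$ intervals of length $r$. Now (11) gives (14).

**Upper bound, step 2.** Fix a maximal word $w\in U_B$, and consider the points $S_v(p_j)$ with $vj\in W_B$ and $v$ a prefix of $w$. Those with $v=w$ lie in one similar copy of $P$. If $v\ne w$, let $vi$ be the next prefix of $w$, so that $i\ne j$.

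Suppose $X_j$ lies to the right of $X_i$. By construction $\operatorname{dist}(X_i,X_j)\gtrsim\rho_i$, so $\rho_{vi}\lesssim R$. As in part 2, $|w|-|v|=O(1)$. These points therefore lie in $O(1)$ similar copies of $P$. By (13), all the points considered so far need $O(\Lambda)$ balls of radius $r$.

Suppose $X_j$ lies to the left of $X_i$. Then $S_v(p_j)\in S_v(P)\cap[x_l,x_{l+1}]$, where $l=|v|$. The points in intervals $[x_l,x_{l+1}]$ of length at most $r$ are within $r$ of $E_w$. By (14), they need $\lesssim\Lambda(R/r)^\alpha$ balls. Again by (14), the number of longer intervals meeting $CB$ is $\lesssim\Lambda(R/r)^\alpha$. By (13), the points in each of them need $O(\Lambda)$ balls.

Summing over the at most $M$ maximal words gives $N_r(Y_B)\lesssim\Lambda^2(R/r)^\alpha$. Since $b=h\le\alpha$, Lemma 7 applies with every $s>\alpha$. Hence $\dim_AF=\alpha$. ∎

**Remark on scope.** The existence of $\dim_BF$ is assumed only for equality in (4) and for part 2 of Theorem B. When it fails, (3) still determines the spectrum and part 1 of Theorem B still bounds it, but we do not classify the resulting functions. Part 3 of Theorem B prescribes the upper spectrum of $P$, not the set $P$ itself.
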